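\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\crefformat{section}{\S#2#1#3}

\title[Drinfeld's lemma with rational coefficients]{Drinfeld's lemma for $\Div^1$ holds with $\QQ_\ell$-coefficients exactly when $\ell\neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
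We show that, for a local field $K$ of residue characteristic $p$ and a prime $\ell\neq p$, every $\QQ_\ell$-local system on $(\Div^1_K)^n$ comes from a representation of the $n$-th power of the Weil group of $K$. No lattice is assumed, and the result holds over any base and for torsors under any locally pro-$\ell$ group. We also show that the statement is false for $\ell=p$: a pullback of the Lubin--Tate local system gives a counterexample of rank two on $\Div^1_K\times\Div^1_K$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field with residue field $\FF_q$ of characteristic $p$, and let $k=\overline{\FF}_q$. We work with v-stacks on perfectoid spaces over $k$, and write $*$ for the final object. The diamond $\Div^1=\Div^1_K=\Spd\breve{K}/\varphi^{\ZZ}$ parametrizes divisors of degree one on the Fargues--Fontaine curve. If $\Omega$ denotes the diamond of a completed algebraic closure of $K$, then $\Omega\to\Div^1$ is a torsor under the Weil group $W=W_K$. For a locally profinite group $G$, a small v-stack $S$, and $n\geq 1$, we thus have a pullback functor between groupoids of $G$-torsors,
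\begin{equation}\label{eq.drinfeld}
\Tors_G\bigl(S\times[*/W^n]\bigr)\longrightarrow \Tors_G\bigl(S\times(\Div^1)^n\bigr).
\end{equation}
We say that \emph{Drinfeld's lemma holds for $G$} if \eqref{eq.drinfeld} is an equivalence for all $S$ and $n$. For $S=*$, this means that $G$-torsors on $(\Div^1)^n$ are classified by continuous homomorphisms $W^n\to G$.

For finite $G$, and hence for profinite $G$, Drinfeld's lemma is a consequence of the classification of finite \'etale covers of the Fargues--Fontaine curve \cite{FF,Weinstein}; see \cite[Lecture 16]{SW} and \cite[Proposition IV.7.3]{FS}. It is the reason that powers of the Weil group appear in the geometrization of the local Langlands correspondence.

The profinite case does not cover local systems with rational coefficients. Indeed, the geometric fibers of $S\times \Div^1\to S$ behave like non-archimedean analytic curves, and on such a curve a rational local system need not have a lattice. Nor is it controlled by finite covers in general: the analytic projective line has no non-trivial connected finite \'etale cover, but it carries the Lubin--Tate local system, whose geometric monodromy group is $\mathrm{SL}_2(\QQ_p)$ \cite[\S 7]{deJong}. To our knowledge, it has remained open whether Drinfeld's lemma holds for $\GL_r(\QQ_\ell)$, both for $\ell\neq p$ and for $\ell=p$. We settle both cases. Call a topological group \emph{locally pro-$\ell$} if it has an open pro-$\ell$ subgroup.

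\begin{theorem}\label{theorem.main}
Let $\ell\neq p$ be a prime. Drinfeld's lemma holds for every locally pro-$\ell$ group $G$.
\end{theorem}

This applies to all $\ell$-adic Lie groups, to all discrete groups, and to $\GL_r(E)$ for every local field $E$ of residue characteristic $\ell$. In particular, the $E$-local systems on $(\Div^1)^n$ are exactly those attached to continuous representations of $W^n$.

\begin{remark}\label{remark.sharp}
The hypothesis $\ell\neq p$ is necessary. In \cref{theorem.failure} we construct a $\QQ_p$-local system of rank two on $\Div^1\times \Div^1$ that does not come from $W\times W$. Together, the two theorems show that, for any prime $\ell$ and any finite extension $E/\QQ_\ell$,
\[ \text{Drinfeld's lemma holds for $\GL_r(E)$}\quad\Longleftrightarrow\quad \ell\neq p\ \text{ or }\ r=1. \]
The counterexample is locally a pullback of the Lubin--Tate local system on $\mathbb{P}^1$. Such pullbacks were used by Howe \cite{Howe} to produce non-abelian local systems on abelian varieties. There the monodromy is detected by the geometric Sen morphism; here we use the restriction to the diagonal and a Newton polygon argument.
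\end{remark}

\begin{remark}
The closest earlier results are the following. The case $S=*$, $n=1$ with $\ell$-adic coefficients is treated in \cite[\S 3]{Fargues}. Fargues and Scholze prove the equivalence for locally constant complexes with prime-to-$p$ torsion coefficients \cite[Proposition IV.7.3]{FS}, and full faithfulness for solid $\ell$-adic sheaves \cite[Chapter VII]{FS}. Scholze extends the equivalence to \'etale local systems of modules over a discrete $\ZZ[1/p]$-algebra, by reducing to completions of finitely generated rings \cite[\S 2]{ScholzeMotivic}. For finite covers there is a version for general products of diamonds \cite{Kedlaya,CKZ}. For schemes, versions with rational $\ell$-adic coefficients are proved in \cite{Xue,HRS}.
\end{remark}

To prove \cref{theorem.main}, we cut a geometric fiber into affinoids on which a given torsor has compact monodromy and which overlap in thin annuli. Because $\ell\neq p$, the monodromy on each annulus has an open procyclic subgroup. This lets us match finite quotients of the local monodromy groups and glue them to a global finite \'etale cover, to which the known case applies. The matching is modeled on the classical treatment of amalgams of finite $\ell$-groups along a cyclic subgroup \cite{Higman}. It works along a tree, and we use a Kummer cover to close the one loop in the fiber.

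\begin{question}
Does Kedlaya's version of Drinfeld's lemma for arbitrary products of diamonds \cite{Kedlaya} have an analogue for locally pro-$\ell$ groups? Our argument allows an arbitrary base $S$, but it uses that the other factors are one-dimensional.
\end{question}

In \cref{s.preliminaries} we reduce to geometric fibers (\cref{lemma.criterion}) and prove the two statements needed for the matching (\cref{lemma.annuli,lemma.cyclic}). We prove \cref{theorem.main} in \cref{s.proof}. The result for $\ell=p$ announced in \cref{remark.sharp} is stated and proved in \cref{s.failure}.

\section{Preliminaries}\label{s.preliminaries}

Throughout this section $G$ is an arbitrary locally profinite group. The letter $C$ always denotes an algebraically closed perfectoid field over $k$, and $\Spa C=\Spa(C,\OO_C)$.

\subsection{Torsors}
A $G$-torsor is a v-torsor under the sheaf $\underline{G}:Z\mapsto C^0(|Z|,G)$. If $P$ is a $G$-torsor and $H\subseteq G$ is a compact open subgroup, a section of $P/H$ is the same as a reduction of $P$ to $H$.

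\begin{lemma}\label{lemma.torsors}
Let $P$ be a $G$-torsor on a locally spatial diamond $Z$, and let $H\subseteq G$ be a compact open subgroup.
\begin{enumerate}
\item If $Z=\Spa(C,C^+)$, then $P$ is trivial.
\item If $Z_\infty=\varprojlim Z_i$ is a cofiltered limit of spatial diamonds over $Z$, then every section of $P/H$ over $Z_\infty$ comes from a section over some $Z_i$.
\item If $j:Z^\circ\to Z$ is a quasi-compact injection whose image contains all rank one points, then every section of $P$ or of $P/H$ over $Z^\circ$ extends uniquely to $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Lemma 10.13]{ECoD}, the map $P/H\to Z$ is separated, \'etale and surjective, and $P\to P/H$ is a limit of finite \'etale covers. This gives (1). It also gives (2), by \cite[Proposition 11.23]{ECoD}.

For (3), we show that $Q\to j_*j^*Q$ is an isomorphism of v-sheaves for $Q=P$ and $Q=P/H$. This is v-local, so we may assume that $Z$ is affinoid perfectoid and $P$ is trivial. Sections are then continuous maps to the Hausdorff space $G$ or $G/H$, and $|Z^\circ|$ and $|Z|$ have the same maximal Hausdorff quotient.
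\end{proof}

Let $U$ be a connected affinoid rigid space with profinite fundamental group $\pi_1(U)$. A $G$-torsor on $U$ that reduces to a compact open subgroup is described by a continuous homomorphism $\pi_1(U)\to G$. The universal profinite cover of $U$ is connected, so the isomorphisms between two such $G$-torsors are the elements of $G$ that intertwine the two homomorphisms. In particular, the kernel of the homomorphism depends only on the $G$-torsor.

\subsection{Reduction to the punctured disc}
By Lubin--Tate theory \cite[\S II.2.1]{FS}, the completed maximal abelian extension of $K$ has tilt $k((T^{1/p^\infty}))$, and we have a factorization
\begin{equation}\label{eq.LT}
\Omega\longrightarrow \Spd k((T))\longrightarrow \Div^1 .
\end{equation}
The first map is a torsor under $\mathcal{I}=\Gal(k((T))^{\mathrm{sep}}/k((T)))$. The second is a torsor under $K^\times$, and a uniformizer acts by the $k$-linear map $\phi:T\mapsto T^q$. Put
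\[ Y_C=\Spa C\times\Spd k((T)),\qquad \widetilde{Y}_C=\Spa C\times\Omega,\qquad X_C=Y_C/\phi^{\ZZ}. \]
Thus $Y_C$ is the diamond of the punctured open unit disc over $C$, and the map $\widetilde{Y}_C\to\Spa C\times\Div^1$ factors through $X_C$.

A finite Galois extension of $k((T))$ has the form $F=k((T_F))$, where $T$ is a power of $T_F$ times a unit of $k[[T_F]]$. The corresponding cover $Y_{C,F}\to Y_C$ therefore extends to a finite map of open unit discs, under which the preimage of an annulus centered at $0$ is an annulus centered at $0$. As $\widetilde{Y}_C=\varprojlim_F Y_{C,F}$, the preimage in $\widetilde{Y}_C$ of a closed annulus centered at $0$ is connected. Hence $\widetilde{Y}_C$ is connected.

\begin{lemma}\label{lemma.criterion}\hfill
\begin{enumerate}
\item The functor \eqref{eq.drinfeld} is fully faithful. A torsor lies in its essential image if and only if its pullback to $S\times\Omega^n$ descends to $S$. For $S=*$, this holds if and only if its pullback to $\Omega^n$ is trivial.
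\item Suppose that, for every $C$, every $G$-torsor on $X_C$ becomes trivial on $\widetilde{Y}_C$. Then Drinfeld's lemma holds for $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi:Z\to S$ be a v-cover whose fibers over all points $\Spa C\to S$ are connected. Then $\underline{G}\to\pi_*\underline{G}$ is an isomorphism. Indeed, the two pullbacks to $Z\times_S Z$ of a section of $\underline{G}$ over $Z$ agree at every rank one geometric point, so they are equal and the section descends; the same holds after any base change. It follows that $\pi^*$ is fully faithful on $G$-torsors.

This applies to $S\times\Omega\to S$ for every $S$, so pullback along $S\times\Omega^n\to S$ is fully faithful. Applying this also to the products of $S$ with powers of $\underline{W}$, and comparing descent data, we obtain the first two assertions of (1). For the last one, note that a torsor on $*$ becomes trivial on $\Omega$ by \cref{lemma.torsors}(1), so it is trivial by full faithfulness.

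For (2), we can treat the factors one at a time because $S$ is arbitrary, so we take $n=1$. Let $P$ be the pullback to $S\times\Omega$ of a torsor on $S\times\Div^1$. We must descend $P$ to $S$. By full faithfulness this problem is v-local on $S$, so we may assume that $S$ is strictly totally disconnected, with a pseudo-uniformizer $\varpi$. Then $S\times\Omega$ is the increasing union of the spatial open subspaces
\[ Z_m=\{|\varpi|^m\leq |T|\leq|\varpi|^{1/m}\},\qquad m\geq 1. \]
Each $Z_m\to S$ is a v-cover with connected geometric fibers. By full faithfulness again, it suffices to descend $P|_{Z_m}$ for each $m$.

A connected component of $S$ has the form $s=\Spa(C,C^+)$, and is the limit of its open and closed neighborhoods. By the hypothesis and \cref{lemma.torsors}(3), the torsor $P$ is trivial on the connected space $Z_{m,s}=Z_m\times_S s$. Fix a compact open subgroup $H\subseteq G$. By \cref{lemma.torsors}(2), $P/H$ has a section over the preimage in $Z_m$ of an open and closed neighborhood of $s$. Finitely many such neighborhoods cover $S$, and we can make them disjoint. We obtain a reduction $P_H$ of $P|_{Z_m}$ to $H$.

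On $Z_{m,s}$, this reduction is given by a continuous map to the discrete set $G/H$, which is constant. So $P_H$ is trivial on each $Z_{m,s}$. The same spreading argument now shows that $P_H/N$ is trivial on $Z_m$ for every open normal subgroup $N\subseteq H$. In particular, each $P_H/N$ descends to $S$, and the transition maps descend by full faithfulness. The limit over $N$ is an $H$-torsor on $S$ whose pullback is $P_H$.
\end{proof}

The known case of Drinfeld's lemma enters through the following statement.

\begin{lemma}\label{lemma.finite}
Every finite \'etale cover of $X_C$ splits over $\widetilde{Y}_C$.
\end{lemma}
\begin{proof}
We have $X_C=\Spa C\times\Div^1_{K'}$ for $K'=\FF_q((T))$. Let $f$ be a finite \'etale cover of $X_C$ and choose a prime $\ell\neq p$. By \cite[Proposition IV.7.3]{FS}, every $\FF_\ell$-local system on $X_C$ is pulled back from $\Spa C\times[*/W_{K'}]$. Hence $f_*\FF_\ell$ is constant on $\widetilde{Y}_C$. The pullback of $f$ then has as many connected components as its degree.
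\end{proof}

\subsection{Annuli and procyclic subgroups}

\begin{lemma}\label{lemma.annuli}
Let $\ell\neq p$, let $A$ be a closed annulus of positive width over $C$, and let $A'\to A$ be finite \'etale. There is a concentric closed annulus $A_0\subseteq A$ of positive width such that, for each connected component $B$ of $A'\times_A A_0$, the maximal pro-$\ell$ quotient of $\pi_1(B)$ is procyclic.
\end{lemma}
\begin{proof}
By simultaneous semistable reduction \cite[\S 3]{CTT}, there is a skeleton of $A$ whose preimage, with the preimage of its vertex set, is a skeleton of $A'$. Choose an edge lying on the segment that joins the two boundary points of $A$. The preimage of the corresponding open annulus is a disjoint union of open annuli. Take for $A_0$ a concentric closed subannulus. Then each $B$ is a closed annulus. Its Picard group is trivial and $\OO(B)^\times/\OO(B)^{\times\ell}$ is generated by a coordinate, so $H^1(B,\FF_\ell)$ is one-dimensional by Kummer theory.
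\end{proof}

\begin{lemma}\label{lemma.cyclic}
Let $Q$ be a profinite group, $M\subseteq Q$ an open normal pro-$\ell$ subgroup, $L\subseteq M$ a closed procyclic subgroup, and $L'\subseteq L$ an open subgroup. There is an open normal subgroup $N$ of $Q$ with $N\subseteq M$ and $N\cap L=L'$.
\end{lemma}
\begin{proof}
Choose an open normal subgroup $M'$ of $Q$ with $M'\subseteq M$ and $M'\cap L\subseteq L'$. The Frattini series of the finite $\ell$-group $M/M'$ gives a chain of normal subgroups of $Q$ from $M$ to $M'$ whose successive quotients are killed by $\ell$. The intersections of these subgroups with $L$ have successive indices $1$ or $\ell$. Since an open subgroup of $L$ is determined by its index, one of them is $L'$.
\end{proof}

\section{Proof of \cref{theorem.main}}\label{s.proof}

\begin{proof}[Proof of \cref{theorem.main}]
Fix $C$ and drop it from the notation. Let $P$ be a $G$-torsor on $X=Y/\phi^{\ZZ}$. By \cref{lemma.criterion}(2), it suffices to show that $P$ becomes trivial on $\widetilde{Y}$.

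\medskip
\noindent\emph{Step 1: cutting along annuli.}
Write $\eta_{a,r}$ for the Gauss point of the disc $\{|T-a|\leq r\}$. The Berkovich space of $Y$ is a tree, on which $\phi$ acts by a homeomorphism taking $\eta_{a,r}$ to $\eta_{a^q,r^q}$. It preserves the line $\Sigma=\{\eta_{0,r}:0<r<1\}$. The quotient $X^{\mathrm{B}}$, which is the space of rank one points of $X$, is compact and contains the circle $\Sigma/\phi^{\ZZ}$.

We consider finite connected subgraphs $\Gamma\subseteq X^{\mathrm{B}}$ that contain this circle, have vertices of type $2$, and have no loops or multiple edges. Such a graph consists of the circle with finitely many trees attached, and there is a retraction $\tau:X^{\mathrm{B}}\to\Gamma$. In the interior of each edge $e$, choose a closed segment $I_e$ of positive length with endpoints of type $2$. For a vertex $v$, let $\Delta_v$ be the union, over the edges $e$ containing $v$, of the segments of $e$ from $v$ to the far end of $I_e$. Put
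\[ U_v=\tau^{-1}(\Delta_v),\qquad A_e=\tau^{-1}(I_e). \]
Each $U_v$ lifts isomorphically to a connected affinoid in $Y$, and each $A_e$ to a closed annulus. We regard them as quasi-compact open subspaces of $X$. The $U_v$ cover $X$. For $v\neq w$, the intersection $U_v\cap U_w$ is $A_e$ if $v$ and $w$ are joined by an edge $e$, and is empty otherwise. Triple intersections are empty.

We claim that $\Gamma$ can be chosen so that each $P|_{U_v}$ has a reduction $P_v$ to a compact open subgroup $G_v\subseteq G$. The restriction of $P$ to a rank one point $x$ is given by a continuous homomorphism from the Galois group of the completed residue field. Its image is compact, so it lies in a compact open subgroup $G_x$. The resulting section of $P/G_x$ extends to the intersection of all affinoid neighborhoods of $x$ in $X^{\mathrm{B}}$, by \cref{lemma.torsors}(3), and then to one such neighborhood, by \cref{lemma.torsors}(2). Now $X^{\mathrm{B}}$ has a basis of open sets that are images of open discs with finitely many closed discs removed, all radii lying in $|C^\times|$. Such a set is the preimage under $\tau$ of an open subset of $\Gamma$ once $\Gamma$ meets it and contains its boundary points. The claim follows by taking a finite subcover and subdividing $\Gamma$.

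Choose an open normal pro-$\ell$ subgroup $G_v^0\subseteq G_v$ for each $v$. Shrinking the segments $I_e$ only shrinks the $U_v$. So, by \cref{lemma.annuli}, we may assume that, whenever $v\in e$, the fundamental group of each component of $(P_v/G_v^0)|_{A_e}$ has procyclic maximal pro-$\ell$ quotient.

Put $\Pi_v=\pi_1(U_v)$ and $\Pi_e=\pi_1(A_e)$. For $v\in e$ and a normal subgroup $N\subseteq\Pi_v$, write $N|_e$ for its preimage in $\Pi_e$; this does not depend on the choice of a path between base points. Let $\rho_v:\Pi_v\to G_v$ describe $P_v$, and put
\[ R_v=\ker\rho_v,\qquad \Pi_v^0=\rho_v^{-1}(G_v^0). \]
For $e=\{v,w\}$ we have $R_v|_e=R_w|_e$, since both are the kernel attached to $P|_{A_e}$. Call this group $R_e$. For $v\in e$ the quotient $\Pi^0_v|_e/R_e$ is pro-$\ell$, and we have arranged that
\begin{equation}\label{eq.procyclic}
\text{the maximal pro-$\ell$ quotient of $\Pi_v^0|_e$ is procyclic.}
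\end{equation}

\medskip
\noindent\emph{Step 2: matching finite quotients.}
Suppose given, for each $v$, an open normal subgroup $M_v$ of $\Pi_v$ with $R_v\subseteq M_v\subseteq\Pi_v^0$. We construct open normal subgroups $N_v$ of $\Pi_v$ such that
\begin{equation}\label{eq.matching}
N_v\subseteq M_v\ \text{ for all $v$},\qquad N_v|_e=N_w|_e\ \text{ for all edges $e=\{v,w\}$}.
\end{equation}

Orient the edges that are not on the circle so that they point away from it. We first shrink the $M_v$, keeping $R_v\subseteq M_v$, so that
\begin{equation}\label{eq.nested}
M_v|_e\subseteq M_w|_e\quad\text{for every oriented edge $e:v\to w$.}
\end{equation}
To do so, work inward from the leaves. Once $M_w$ is fixed, $M_w|_e$ is an open subgroup containing $R_v|_e$. By compactness, it contains $M|_e$ for every sufficiently small open normal subgroup $M\supseteq R_v$ of $\Pi_v$.

Next we treat the circle. Let $\Theta_v^m\subseteq\Pi_v$ and $\Theta_e^m\subseteq\Pi_e$ be the kernels of the Kummer character attached to the $\ell^m$-th roots of $T$. Changing the lift to $Y$ replaces $T$ by $T^{q^j}$ for some $j\in\ZZ$, which does not change these kernels. In particular $\Theta_v^m|_e=\Theta_e^m$.

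Let $e=\{v,w\}$ lie on the circle, and put $\Theta_e=\bigcap_m\Theta^m_e$. The annulus $A_e$ is centered at $0$, so $\Pi_e/\Theta_e\cong\ZZ_\ell$. The image of the open subgroup $\Pi_v^0|_e$ in this quotient is again isomorphic to $\ZZ_\ell$. By \eqref{eq.procyclic}, this image is the maximal pro-$\ell$ quotient of $\Pi_v^0|_e$. Hence
\[ M_v|_e\cap\Theta_e\ \subseteq\ \Pi_v^0|_e\cap\Theta_e\ \subseteq\ R_e\ \subseteq\ M_w|_e. \]
By compactness, $M_v|_e\cap\Theta^m_e\subseteq M_w|_e$ for large $m$. The same holds with $v$ and $w$ exchanged, so
\[ M_v|_e\cap\Theta^m_e=M_w|_e\cap\Theta^m_e\quad\text{for large $m$.} \]
Fix one $m$ that works for all edges of the circle, and put $N_v=M_v\cap\Theta_v^m$ for $v$ on the circle. Then \eqref{eq.matching} holds along the circle.

Finally we work outward along the trees, maintaining the condition
\begin{equation}\label{eq.induction}
R_e\subseteq N_v|_e\subseteq M_w|_e\quad\text{for every oriented edge $e:v\to w$}
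\end{equation}
at each vertex $v$ where $N_v$ has been defined. For an oriented edge $e$, the annulus $A_e$ lies in a disc $\{|T-a|<|a|\}$, on which $T$ has an $\ell^m$-th root. Thus $\Theta^m_e=\Pi_e$. So for $v$ on the circle we have $N_v|_e=M_v|_e$, and \eqref{eq.induction} follows from \eqref{eq.nested}. Now let $e:v\to w$ be an oriented edge for which $N_v$ has been defined. Apply \cref{lemma.cyclic} to
\[ Q=\Pi_w/R_w,\quad M=M_w/R_w,\quad L=M_w|_e/R_e,\quad L'=N_v|_e/R_e. \]
Here $L$ is a closed subgroup of $\Pi^0_w|_e/R_e$, so it is procyclic by \eqref{eq.procyclic}. We obtain an open normal subgroup $N_w$ with $R_w\subseteq N_w\subseteq M_w$ and $N_w|_e=N_v|_e$. By \eqref{eq.nested}, condition \eqref{eq.induction} holds at $w$. Each vertex off the circle has exactly one incoming edge, so this process yields \eqref{eq.matching}.

\medskip
\noindent\emph{Step 3: gluing a finite cover.}
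Let $d$ be a common multiple of the indices $[\Pi_v:N_v]$. Let $V_v\to U_v$ be the disjoint union of $d/[\Pi_v:N_v]$ copies of the Galois cover with group $\Pi_v/N_v$. For $e=\{v,w\}$, the restrictions of $V_v$ and $V_w$ to $A_e$ both correspond to $\Pi_e$-sets of cardinality $d$ in which every stabilizer equals $N_v|_e=N_w|_e$. They are therefore isomorphic. There are no triple intersections, so the $V_v$ glue to a finite \'etale cover of $X$. By \cref{lemma.finite}, this cover splits over $\widetilde{Y}$.

From now on we work on $Y$. We let $v$ and $e$ run over the vertices and edges of the preimage $\widetilde{\Gamma}$ of $\Gamma$, which is a tree, and we keep the notation above for the lifts. Let $J_v\subseteq\Pi_v$ be the kernel of the homomorphism $\Pi_v\to\mathcal{I}$ that describes the torsor $\widetilde{Y}\to Y$ over $U_v$. We have just shown that $J_v\subseteq N_v\subseteq M_v$. The subgroups $M_v$ at the start of Step 2 were arbitrary, so
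\begin{equation}\label{eq.local}
J_v\subseteq R_v\quad\text{for all $v$.}
\end{equation}

\medskip
\noindent\emph{Step 4: extending along the tree.}
Fix a vertex $v_0\in\Sigma$. We claim that, if $e$ is an edge of $\widetilde{\Gamma}$ and $w$ is its endpoint farther from $v_0$, then
\begin{equation}\label{eq.onto}
\Pi_e\longrightarrow\Pi_w/J_w\quad\text{is surjective.}
\end{equation}
If $e\subseteq\Sigma$, the preimage of $A_e$ in $\widetilde{Y}$ is connected, so even $\Pi_e\to\mathcal{I}$ is surjective. Otherwise, the smallest closed disc $D$ containing $U_w$ has its Gauss point $\eta$ in $A_e$. For $F/k((T))$ finite Galois, the preimage of $D$ in $Y_F$ is a disjoint union of closed discs, each containing exactly one point over $\eta$. So each component of the preimage of $U_w$ contains exactly one point over $\eta$, and hence remains connected over $A_e$. This proves \eqref{eq.onto}.

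The map $\Pi_{v_0}\to\mathcal{I}$ is surjective, so by \eqref{eq.local} the homomorphism $\rho_{v_0}$ factors through a continuous homomorphism $\mathcal{I}\to G$. Let $P'$ be the pushout of $\widetilde{Y}\to Y$ along it. By construction, $P\cong P'$ over $U_{v_0}$. Over each $U_w$, both $P$ and $P'$ are described by homomorphisms that factor through $\Pi_w/J_w$, again by \eqref{eq.local}. For $e$ and $w$ as in \eqref{eq.onto}, an element of $G$ that intertwines these homomorphisms on $\Pi_e$ therefore intertwines them on $\Pi_w$. That is, every isomorphism $P\cong P'$ over $A_e$ extends to $U_w$. As $\widetilde{\Gamma}$ is a tree, the isomorphism over $U_{v_0}$ extends, one vertex at a time, to all of $Y$. Since $P'$ is trivial on $\widetilde{Y}$, so is $P$.
\end{proof}

\section{Drinfeld's lemma fails for $p$-adic local systems of rank at least two}\label{s.failure}

For $\ell=p$ the conclusion of \cref{lemma.annuli} fails, because of Artin--Schreier covers. The next result shows that the conclusion of \cref{theorem.main} fails as well.

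\begin{theorem}\label{theorem.failure}
Let $E/\QQ_p$ be a finite extension.
\begin{enumerate}
\item Drinfeld's lemma holds for $E^\times$.
\item For every $K$ and every $r\geq2$, there is an $E$-local system of rank $r$ on $\Div^1_K\times\Div^1_K$ that does not come from a representation of $W_K\times W_K$. For $K=E=\QQ_p$ and $r=2$, there is one with no sub-local system of rank one.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), write $E^\times\cong\ZZ\times\OO_E^\times$. The discrete factor is covered by \cref{theorem.main}. A torsor on $X_C$ under the profinite factor becomes trivial on $\widetilde{Y}_C$: by \cref{lemma.finite}, its set of sections there is a cofiltered limit of non-empty finite sets. So \cref{lemma.criterion}(2) applies.

For (2), we first take $K=E=\QQ_p$ and $r=2$. For a perfectoid space $S$ over $k$, let $\mathcal{X}_S=\mathcal{Y}_S/\varphi^{\ZZ}$ be the relative Fargues--Fontaine curve, and put
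\[ \mathcal{B}_d(S)=H^0(\mathcal{X}_S,\OO(d))=\OO(\mathcal{Y}_S)^{\varphi=p^d}. \]
We use the following facts from \cite[Chapter II]{FS}. The map $x\mapsto\log[x]$ is an isomorphism of $\QQ_p$-vector spaces $1+R^{\circ\circ}\to\mathcal{B}_1(\Spa(R,R^+))$. The second map in \eqref{eq.LT} sends $T$ to the divisor of $\log[1+T]$. Over a geometric point, a non-zero section of $\OO(d)$ has exactly $d$ zeros, counted with multiplicity.

Let $C=\mathbb{C}_p^\flat$, so that $\Omega=\Spa C$. Let $I\subseteq W$ be the inertia group, $\chi$ the cyclotomic character, and $t\in\mathcal{B}_1(C)$ Fontaine's element, whose divisor $\infty$ corresponds to the untilt $\mathbb{C}_p$. Recall the exact sequence
\[ 0\to\QQ_pt\to\mathcal{B}_1(C)\xrightarrow{\theta}\mathbb{C}_p\to0 . \]
We have $(B_{\mathrm{dR}}^+)^I=\breve{\QQ}_p$, and $\varphi$ preserves the valuation on $\breve{\QQ}_p$. Therefore
\begin{equation}\label{eq.invariants}
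\mathcal{B}_1(C)^I=0.
\end{equation}

\medskip
\noindent\emph{The construction.}
An $S$-point of $\Spd\breve{\QQ}_p\times\Div^1$ gives two divisors $D,D'\subseteq\mathcal{X}_S$ of degree one, together with a lift of $D$ to $\mathcal{Y}_S$. The bundles $\OO(d)$ are canonically trivial on $\mathcal{Y}_S$, so this lift defines surjections $\mathrm{ev}:\OO(d)\to\OO_{2D}$. Put
\begin{align*}
\mathcal{E}&=\{(f,g)\in\OO(1)\oplus\OO(2):\mathrm{ev}(f)=\mathrm{ev}(g)\},\\
\mathcal{F}&=\{(f,g)\in\mathcal{E}: g|_{D'}=0\}.
\end{align*}
The first projection makes $\mathcal{E}$ an extension of $\OO(1)$ by $\OO(2)(-2D)$. The second makes $\mathcal{F}$ an extension of $\OO(2)(-D')$ by $\OO(1)(-2D)$. So $\mathcal{E}$ and $\mathcal{F}$ are vector bundles of rank two, of degrees $1$ and $0$, and their formation commutes with base change.

We claim that, at every geometric point, $\mathcal{E}$ has no line subbundle of positive degree. The bundle $\mathcal{E}$ depends only on the first coordinate, and Harder--Narasimhan polygons are invariant under extension of the base field. So it suffices to check the claim over $\Spa C$, with $D=\infty$. Since $\OO(2)(-2D)$ has degree $0$, a line subbundle of positive degree would map isomorphically onto $\OO(1)$. It would thus be the graph of multiplication by some $u\in\mathcal{B}_1(C)$ with $u\equiv1\bmod t^2B_{\mathrm{dR}}^+$. Such a $u$ is unique, because a non-zero section of $\OO(1)$ has no double zero. Hence $u$ is $I$-invariant, contradicting \eqref{eq.invariants}.

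It follows that $\mathcal{F}\subseteq\mathcal{E}$ is semistable of slope $0$ at every geometric point. By a theorem of Kedlaya and Liu (\cite[Theorem 8.5.12]{KL}, \cite[Corollary II.2.20]{FS}), the sections of such a bundle form a $\QQ_p$-local system of the same rank. Thus
\begin{equation}\label{eq.L}
\LL=\{(f,g)\in\mathcal{B}_1\times\mathcal{B}_2:\ \mathrm{ev}(f)=\mathrm{ev}(g),\ g|_{D'}=0\}
\end{equation}
is a $\QQ_p$-local system of rank two on $\Spd\breve{\QQ}_p\times\Div^1$. Moving the lift of $D$ by a suitable generator of $\varphi^{\ZZ}$ multiplies $\mathrm{ev}$ on $\OO(d)$ by $p^d$. So $(f,g)\mapsto(p^{-1}f,p^{-2}g)$ is a descent datum, and $\LL$ descends to a local system on $\Div^1\times\Div^1$, which we also denote by $\LL$.

\medskip
\noindent\emph{The restriction to the diagonal.}
Let $V$ be the fiber of $\LL$ at the point $(\infty,\infty)$ over $\Spa C$, with its action of $I$. For $(f,g)\in V$, both $f$ and $g$ vanish at $\infty$. Hence
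\[ V=\{(at,th): a\in\QQ_p,\ h\in\mathcal{B}_1(C),\ \theta(h)=a\}. \]
The group $I$ acts by $\chi^2$ on the line $V_0=\{f=0\}=\QQ_p\cdot(0,t^2)$, and by $\chi$ on $V/V_0$. Any other $I$-stable line would be spanned by a vector $(t,th)$ with $h$ invariant and $\theta(h)=1$, contradicting \eqref{eq.invariants}. So $V_0$ is the only $I$-stable line in $V$. It follows that the image of $I$ in $\GL(V)$ is not commutative: an element $\sigma$ with $\chi(\sigma)\neq1$ has exactly two eigenlines, and a commutative image would preserve both.

\medskip
\noindent\emph{There is no sub-local system of rank one.}
Suppose that $\LL_0\subseteq\LL$ is a sub-local system of rank one on $\Div^1\times\Div^1$. Its fiber at $(\infty,\infty)$ is $V_0$. By (1), its restriction to $\Spa C\times\Div^1$ comes from a character of $W$. Such a character is trivial on $\Gal(\overline{\QQ}_p/\QQ_p^{\mathrm{ab}})$, so $\LL_0$ becomes trivial on $Y_C$. Let $(f,g)$ be a generator over $Y_C$. As $Y_C$ is connected, there is a $\lambda\in\QQ_p^\times$ with $\phi^*(f,g)=\lambda(f,g)$.

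Write $f=\log[1+F]$, where $F=\sum_{i\in\ZZ[1/p]}a_iT^i$ is a function on the perfected punctured disc over $C$, with $|F|<1$ everywhere. Then
\begin{equation}\label{eq.functional}
1+F(T^p)=(1+F(T))^\lambda .
\end{equation}
The function $F$ has a zero. Indeed, the $C$-point of $Y_C$ at which $\log[1+T]=t$ lies over $(\infty,\infty)$, and there $(f,g)\in V_0$.

Suppose $F\neq0$. Let $\mathrm{val}$ be the valuation of $C$, and for $s>0$ put
\[ \nu(s)=\min_i\bigl(\mathrm{val}(a_i)+is\bigr). \]
This is the valuation of $F$ at the point of $\Sigma$ where $T$ has valuation $s$. The function $\nu$ is positive and concave on $(0,\infty)$. Therefore $\nu(s)$ is non-decreasing and $\nu(s)/s$ is non-increasing. On the other hand, \eqref{eq.functional} gives
\[ \nu(ps)=p^{j}\nu(s),\qquad j=v_p(\lambda)\in\ZZ. \]
So either $j=0$ and $\nu(s)$ is constant, or $j=1$ and $\nu(s)/s$ is constant. In both cases $\nu$ is affine. For each $s$, an index $i$ that attains the minimum must then equal the slope of $\nu$. Thus a single monomial of $F$ strictly dominates the others at every point, and $F$ has no zero. This is a contradiction.

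We conclude that $F=0$, so $f=0$. By \eqref{eq.L}, the section $g$ of $\OO(2)$ then vanishes along $2D$ and along $D'$. At a geometric point of $Y_C$ with $D'\neq D$ this forces $g=0$, which is impossible for a generator of $\LL_0$. So $\LL_0$ does not exist.

\medskip
\noindent\emph{Conclusion for $\QQ_p$.}
Suppose that $\LL$ comes from a representation $\rho:W\times W\to\GL(V)$. The action of $I$ described above is then $\sigma\mapsto\rho(\sigma,\sigma)$. The images of the two factors commute, and the centralizer of a non-scalar element of $\mathrm{End}(V)$ is commutative. If neither factor acted by scalars, both images would therefore be commutative, and so would the image of $\rho$. This is excluded, since the image of $I$ is not commutative. So one factor acts by scalars.

The unique $I$-stable line $V_0$ is stable under the diagonal copy of $W$, because $I$ is normal in $W$. As one factor acts by scalars, $V_0$ is stable under $W\times W$. It thus defines a sub-local system of rank one of $\LL$, a contradiction. By \cref{lemma.criterion}(1), we have shown that the pullback of $\LL$ to $\Omega\times\Omega$ is non-trivial.

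\medskip
\noindent\emph{The general case.}
For any $K$, there is a map $\Div^1_K\to\Div^1_{\QQ_p}$ that is covered by an isomorphism between the two diamonds $\Omega$. If $K/\QQ_p$ is finite, take $\Omega/W_K\to\Omega/W_{\QQ_p}$. If $K=\FF_q((T))$, use the factorization \eqref{eq.LT} for $\QQ_p$, in which $q\in\QQ_p^\times$ acts by $T\mapsto T^q$. The pullback $\LL_K$ of $\LL$ to $\Div^1_K\times\Div_K^1$ is therefore still non-trivial on $\Omega\times\Omega$.

Consider the $E$-local system $(\LL_K\otimes_{\QQ_p}E)\oplus\underline{E}^{\,r-2}$. Its underlying $\QQ_p$-local system has $\LL_K$ as a direct summand. Since $\Omega\times\Omega$ is connected, a direct summand of a constant local system on it is constant. So this $E$-local system is non-trivial on $\Omega\times\Omega$, and it does not come from $W_K\times W_K$.
\end{proof}

\begin{remark}
The proof shows that $\mathcal{E}$ is isomorphic to $\OO(1/2)$ at every geometric point, and hence pro-\'etale locally. After choosing such an isomorphism and a lift of $D'$, the quotient $\mathcal{E}|_{D'}\to\OO(2)|_{D'}$ defines a map to the Gross--Hopkins period space $\mathbb{P}^1$ \cite{GH}. In the description of Lubin--Tate space by modifications of vector bundles \cite[Lecture 24]{SW}, the local system $\LL$ is the pullback of the Lubin--Tate local system along this map.
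\end{remark}

\end{document}
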